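\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\H{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\har{\mathrm{Har}_\mu}

\begin{document}

\title[Harmonic cocycles and irreducible affine actions]{Elementary proofs of Bekka's theorems on harmonic cocycles and irreducible affine actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary representation of a compactly generated locally compact group. Bekka proved that a harmonic cocycle has the smallest closed linear span in its reduced cohomology class. When $\pi$ is factorial and the coboundaries form a closed subspace, he deduced a criterion for $\pi$ to be the linear part of an irreducible affine isometric action. We give simpler proofs of both theorems in their full generality. The first comes down to the computation of one scalar product and needs no decomposition of the space of cocycles. For the second, a short argument with the graph of a sequence of operators replaces the theory of the coupling constant.
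\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, generated by a compact symmetric neighbourhood $Q$ of $e$, with word length $|\cdot|_Q$. Let $\pi$ be a continuous orthogonal or unitary representation of $G$ on a Hilbert space $\H$. We write $Z^1(G,\pi)$ for the space of \emph{cocycles}, the continuous maps $b\colon G\to\H$ satisfying
$$b(gx)=b(g)+\pi(g)b(x)\qquad (g,x\in G),$$
with the topology of uniform convergence on compact sets. The \emph{coboundaries} $\partial_v(g)=\pi(g)v-v$, for $v\in\H$, form a subspace $B^1(G,\pi)$. The \emph{reduced class} of $b$ is $b+\overline{B^1(G,\pi)}$. We denote by $\H_b$ the closed linear span of $b(G)$.

Fix a probability measure $\mu$ on $G$ which is \emph{cohomologically adapted} in the sense of \cite{Be}: it is symmetric and absolutely continuous with respect to Haar measure, its support generates $G$, and $\int|x|_Q^2\,d\mu(x)<\infty$. A cocycle $b$ is \emph{harmonic} if $\int b\,d\mu=0$, and $\har(G,\pi)$ is the space of harmonic cocycles. Such cocycles go back to Guichardet \cite{Gu}; for applications, see \cite{Oz} and \cite{EO}.

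The purpose of this note is to simplify the proofs of the two general theorems of \cite{Be}. Here is the first.

\begin{theorem}[{\cite[Theorem 1]{Be}}]\label{T1}
For every $b\in\har(G,\pi)$,
$$\H_b=\bigcap_{b'}\H_{b'},$$
the intersection being taken over the reduced class of $b$.
\end{theorem}

Each cocycle $b$ defines an affine isometric action $\alpha_b(g)v=\pi(g)v+b(g)$. This action is \emph{irreducible} if $\H$ is its only non-empty closed invariant affine subspace. The notion is due to Neretin and is studied in \cite{BPV}.

\begin{corollary}[{\cite[Corollary 1]{Be}}]\label{C1}
Let $b$ be harmonic and let $b'$ lie in its reduced class.
\begin{itemize}
\item[(i)] If $\H_b=\H$, then $\alpha_{b'}$ is irreducible.
\item[(ii)] The converse holds whenever $b'-b$ is a coboundary.
\end{itemize}
\end{corollary}

In \cite{Be}, Theorem~\ref{T1} is derived from the decomposition in the next proposition, which rests on a comparison of norms quoted from \cite[Lemma~2.1]{EO}.

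\begin{proposition}[\cite{Gu}, \cite{EO}]\label{P1}
The scalar product of $L^2(G,\H,\mu)$ makes $Z^1(G,\pi)$ a Hilbert space and induces its topology. There is an orthogonal decomposition
$$Z^1(G,\pi)=\har(G,\pi)\oplus\overline{B^1(G,\pi)}.$$
\end{proposition}

Our proofs of Theorem~\ref{T1} and Corollary~\ref{C1} do not use this proposition. It is needed to state the second theorem, and we give a short proof of it in Section~\ref{S4}.

The commutant $\M=\pi(G)'$ acts on the Hilbert space $\har(G,\pi)$ by $(Tb)(g)=T(b(g))$. Let $\N$ be the commutant of this action. Recall that a von Neumann algebra is \emph{infinite} if it contains a non-unitary isometry, and \emph{finite} otherwise.

\begin{theorem}[{\cite[Theorem 2]{Be}}]\label{T2}
Suppose that $\H$ is complex and separable, that $\M$ is a factor, and that $B^1(G,\pi)$ is closed. Then $\pi$ is the linear part of an irreducible affine isometric action if and only if one of the following holds:
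\begin{itemize}
\item[(i)] $\M$ has type $I_\infty$ or $II_\infty$, and $\N$ is infinite;
\item[(ii)] $\M$ is finite, and $\dim_\M\har(G,\pi)\geq1$;
\item[(iii)] $\M$ has type $III$, and $\har(G,\pi)\neq\{0\}$.
\end{itemize}
\end{theorem}

As in \cite{BPV} and \cite{Be}, the problem is to decide when $\M$ has a separating vector in $\har(G,\pi)$. The proof in \cite{Be} passes to cyclic vectors for $\N$ and then quotes three results:
\begin{itemize}
\item the existence of a separating vector when $\N$ is infinite \cite{Di};
\item the criterion $\dim_\N\leq1$ for a finite factor $\N$ to have a cyclic vector \cite{Be04};
\item the reciprocity formula $\dim_\M\cdot\dim_\N=1$ for coupling constants \cite{GHJ}.
\end{itemize}
It also uses the fact that $\dim_\N\leq1$ forces $\M$ to be finite. We assume none of these, and never consider a trace or a dimension over $\N$. Instead, both non-trivial necessary conditions follow from one classical statement, which we prove in a few lines from the bicommutant theorem and the polar decomposition. The terminology is recalled in Section~\ref{S2}.

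\begin{proposition}\label{P2}
Let $E$ and $F$ be Hilbert modules over a von Neumann algebra. If $E$ has a separating vector and $F$ has a cyclic vector, then $F$ embeds in $E$.
\end{proposition}

\begin{remark}
None of the statements above is new, and several ideas in the proofs are borrowed.

(i) Applying a projection from $\pi(G)'$ to a harmonic cocycle is the idea of Bekka's proof of Theorem~\ref{T1}; we keep it and remove the Hilbert space theory around it. Identity \eqref{E2} below, and the harmonicity of such projections, are in \cite[Section~2]{EO}. The deduction of Corollary~\ref{C1} follows \cite[Proposition~2.1]{BPV} and \cite{Be}.

(ii) Proposition~\ref{P2} is equivalent to \cite[Theorem~7.2.3]{KR}. Our proof adapts the argument for the ``$BT$ theorem'' of Murray and von Neumann \cite{MvN}, using only bounded operators. That theorem is an early step in the classical construction of the coupling constant, and our point is that one can stop there. The manipulations of isometries in Section~\ref{SS:T2} are standard devices for infinite algebras.
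\end{remark}

\section{Cocycles and Hilbert modules}\label{S2}

\subsection{Three observations on cocycles}
Let $c$ be a cocycle.

\medskip\noindent
(a) The zeros of $c$ form a closed subgroup. A closed subgroup of full $\mu$-measure contains the support of $\mu$, and so equals $G$. Hence $c=0$ as soon as $c$ vanishes $\mu$-almost everywhere.

\medskip\noindent
(b) Since $\pi(g)c(x)=c(gx)-c(g)$, the space $\H_c$ is invariant under $\pi(G)$. The orthogonal projections onto $\H_c$ and $\H_c^\perp$ therefore belong to $\M$.

\medskip\noindent
(c) We have
\begin{equation}\label{E1}
\|c(x)\|\leq|x|_Q\,\sup_{q\in Q}\|c(q)\|.
\end{equation}
So $Z^1(G,\pi)$ maps continuously into $L^2(G,\H,\mu)$, whose scalar product and norm we denote by $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$. As $\pi(x)^{-1}c(x)=-c(x^{-1})$ and $\mu$ is symmetric,
\begin{equation}\label{E2}
\langle c,\partial_v\rangle_\mu=-\int\langle c(x^{-1})+c(x),v\rangle\,d\mu(x)=-2\Big\langle\int c\,d\mu,\,v\Big\rangle.
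\end{equation}
Thus $c$ is harmonic if and only if it is orthogonal to $\overline{B^1(G,\pi)}$.

\subsection{Hilbert modules}
This subsection serves only for Proposition~\ref{P2} and Theorem~\ref{T2}. A \emph{Hilbert module}, or simply a \emph{module}, over a von Neumann algebra $\M$ is a complex Hilbert space $E$ with a normal unital $*$-representation of $\M$. A \emph{module map} is a bounded $\M$-linear operator, and an \emph{embedding} is an isometric module map. A vector $\xi\in E$ is \emph{cyclic} if $\M\xi$ is dense, and \emph{separating} if $T\mapsto T\xi$ is injective on $\M$.

We use the following textbook facts.
\begin{itemize}
\item[(F1)] A separating vector for $\M$ in $E$ is cyclic for the commutant of $\M$ in $E$. This is an immediate consequence of the bicommutant theorem \cite[\S5.5]{KR}.
\item[(F2)] Of two modules over a factor, one embeds in the other. This is the comparison of projections \cite[\S6.2]{KR}, applied in the commutant of $\M$ on their direct sum.
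\item[(F3)] In a type $III$ factor on a separable space, every non-zero projection has the form $U^*U$, with $U$ in the factor and $UU^*=I$ \cite[\S6.3]{KR}.
\end{itemize}

If $\M$ is a finite factor, the module $L^2(\M)$ defined by its trace has the cyclic and separating vector $1$. Every module $E$ embeds in a multiple of $L^2(\M)$, and $\dim_\M E$ is by definition the canonical trace of the corresponding projection. We only need to know that this isomorphism invariant is additive, is positive on non-zero modules, and equals $1$ on $L^2(\M)$.

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{T1}}
Since $b$ lies in its own reduced class, it suffices to show that $\H_b\subset\H_{b'}$ for every $b'$ in this class. Let $P$ be the orthogonal projection onto $\H_{b'}^\perp$. By (b), $Pb$ is a cocycle, and it has mean zero. By (c), it is orthogonal to $b-b'$. It is also pointwise orthogonal to $b'$. Hence
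$$\int\|Pb(x)\|^2\,d\mu(x)=\langle Pb,b\rangle_\mu=\langle Pb,b-b'\rangle_\mu=0.$$
By (a), $Pb=0$, that is, $b(G)\subset\H_{b'}$. \qed

\begin{remark}
Haar measure played no role. The proof works for every symmetric probability measure with a second moment which is not carried by a proper closed subgroup, such as the uniform measure on $\{\pm1,\pm\sqrt2\}\subset\mathbb R$.
\end{remark}

\subsection{Proof of Corollary~\ref{C1}}
(i) Let $v+\K$ be invariant under $\alpha_{b'}$, where $\K$ is a closed linear subspace. The cocycle $(b'+\partial_v)(g)=\alpha_{b'}(g)v-v$ takes its values in $\K$. By Theorem~\ref{T1}, $\K$ contains $\H_b=\H$.

(ii) If $b'=b+\partial_v$, then $\alpha_{b'}(g)(w-v)=\pi(g)w+b(g)-v$ for all $w\in\H$. So $\H_b-v$ is invariant under $\alpha_{b'}$, and irreducibility gives $\H_b=\H$. \qed

\subsection{Proof of Proposition~\ref{P2}}
Let $\xi\in E$ be separating and $\eta\in F$ cyclic. By (F1), the vector $(\xi,0)$ is cyclic for the commutant on $E\oplus F$. Approximating $(0,\eta)$, we get module maps $S_n\colon E\to F$ with $\|S_n\xi-\eta\|\leq4^{-n}$ for $n\geq1$. Put $S_0=0$ and $T_n=2^n(S_n-S_{n-1})$. Then
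\begin{equation}\label{E3}
\sum_{n\geq1}\|T_n\xi\|^2<\infty\qquad\text{and}\qquad\sum_{n\geq1}2^{-n}T_n\xi=\eta.
\end{equation}
The joint graph
$$D=\{(x,y_1,y_2,\dots)\in E\oplus F\oplus F\oplus\cdots\ :\ y_n=T_nx\text{ for all }n\}$$
is a closed submodule of the Hilbert direct sum. Define module maps $A\colon D\to E$ and $B\colon D\to F$ by
$$A(x,y_1,y_2,\dots)=x,\qquad B(x,y_1,y_2,\dots)=\sum_{n\geq1}2^{-n}y_n.$$
The map $A$ is injective. By \eqref{E3}, the range of $B$ contains the cyclic vector $\eta$; so it is dense, and $B^*$ is injective. Thus $AB^*\colon F\to E$ is an injective module map, and the partial isometry in its polar decomposition is an embedding. \qed

\subsection{Proof of Theorem~\ref{T2}}\label{SS:T2}
Set $E=\har(G,\pi)$. By Proposition~\ref{P1}, this is a closed submodule of $L^2(G,\H,\mu)=L^2(G,\mu)\otimes\H$. Moreover, since $B^1(G,\pi)$ is closed, every cocycle differs from an element of $E$ by a coboundary. By Corollary~\ref{C1}, an irreducible action with linear part $\pi$ exists if and only if $\H_b=\H$ for some $b\in E$.

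For $T\in\M$, the equation $Tb=0$ says that $T$ vanishes on $\H_b$. In view of (b), $\H_b=\H$ holds exactly when $b$ is separating. So we must decide when $E$ has a separating vector.

\medskip\noindent
$\bullet$ \emph{$\M$ is finite.} If $E$ has a separating vector, then $L^2(\M)$ embeds in $E$ by Proposition~\ref{P2}, so $\dim_\M E\geq1$. If $E$ has none, then $L^2(\M)$ does not embed in $E$. By (F2), $E$ is then isomorphic to a proper closed submodule of $L^2(\M)$, so $\dim_\M E<1$.

\medskip\noindent
$\bullet$ \emph{$\M$ has type $III$.} A separating vector is non-zero. Conversely, let $0\neq c\in E$. By (b) and (F3), some $U\in\M$ maps $\H_c$ onto $\H$. Then $\H_{Uc}=\H$.

\medskip\noindent
$\bullet$ \emph{$\M$ has type $I_\infty$ or $II_\infty$.} Suppose that $b\in E$ is separating. Choose an isometry $U\in\M$ with $P=I-UU^*\neq0$, and put
$$F=\overline{\M b},\qquad F_0=\overline{\M Pb}\neq\{0\}.$$
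The vector $(Ub,Pb)$ is cyclic in $F\oplus F_0$, because $U^*$ sends it to $(b,0)$ and $P$ sends it to $(0,Pb)$. By Proposition~\ref{P2}, $F\oplus F_0$ embeds in $F$. Restriction to the first summand gives a non-surjective embedding $F\to F$. Extended by the identity on $E\ominus F$, it is a non-unitary isometry in $\N$.

Conversely, let $V\in\N$ be a non-unitary isometry, and pick $c\neq0$ in the submodule $W=\ker V^*$. The closed span of the vectors $Tc(g)$, for $T\in\M$ and $g\in G$, is invariant under both $\M$ and $\pi(G)$. Its projection is therefore central in the factor $\M$, so this span is $\H$. As $\H$ is separable, there are $T_1,T_2,\ldots\in\M$ such that the sets $T_nc(G)$ together span a dense subspace. After rescaling, $\|T_n\|\leq2^{-n}$. Put
$$b=\sum_{n\geq1}V^nT_nc\in E.$$
The spaces $V^nW$ are pairwise orthogonal, so
$$\|Sb\|_\mu^2=\sum_{n\geq1}\|ST_nc\|_\mu^2\qquad(S\in\M).$$
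If $Sb=0$, then $S$ vanishes on every $T_nc(G)$ by (a), and hence $S=0$. Thus $b$ is separating. \qed

\begin{remark}
Factoriality was used only in the three cases. For any $\pi$ on a separable complex space with $B^1(G,\pi)$ closed, we obtain a criterion free of direct integrals: \emph{$\pi$ is the linear part of an irreducible action if and only if every cyclic $\M$-module embeds in $\har(G,\pi)$.} Necessity follows from Proposition~\ref{P2}. For sufficiency, take an orthonormal basis $(e_n)$ of $\H$ and embed the module generated by the separating vector $(2^{-n}e_n)_n\in\bigoplus_n\H$.
\end{remark}

\section{Completeness of the space of cocycles}\label{S4}

It remains to prove Proposition~\ref{P1}. We use the classical argument for the continuity of measurable homomorphisms; the relevance of automatic continuity is noted in the proof of \cite[Lemma~2.1]{EO}. Recall the Steinhaus--Weil theorem: if a compact set $C\subset G$ has positive Haar measure, then $C^{-1}C$ is a neighbourhood of $e$.

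By (a), $\|\cdot\|_\mu$ is a norm on $Z^1(G,\pi)$. Let $(c_n)$ be a Cauchy sequence for this norm. After passing to a subsequence, we may assume that it converges $\mu$-almost everywhere. By Egorov's theorem and the regularity of $\mu$, it converges uniformly on a compact set $C$ with $\mu(C)>0$. Since $\mu$ is absolutely continuous, $\Omega=C^{-1}C$ is a neighbourhood of $e$. Every cocycle $c$ satisfies
$$\|c(x^{-1}y)\|=\|c(y)-c(x)\|.$$
Applied to $c_n-c_m$, this shows that $(c_n)$ converges uniformly on $\Omega$, and that the points where $(c_n)$ converges form a subgroup. This subgroup is open, hence closed, and it has full measure; by (a), it is $G$. From $c_n(gx)=c_n(g)+\pi(g)c_n(x)$ we get uniform convergence on each $g\Omega$, and so on compact sets. In particular, the limit is a cocycle.

Thus every $\|\cdot\|_\mu$-Cauchy sequence has a subsequence which converges in $Z^1(G,\pi)$. Together with \eqref{E1}, this shows that $\|\cdot\|_\mu$ is complete and defines the topology of $Z^1(G,\pi)$. The orthogonal decomposition now follows from (c). \qed

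\end{document}
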